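\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\one{\mathbf{1}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{center}
\LARGE Dynatomic schemes and the multiplicities\\ of formal periodic points
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
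\end{center}
\bigskip

\paragraph{Abstract.}
We prove that the dynatomic cycles of a morphism of a non-singular variety are the cycles of canonical closed subschemes, which are defined over an arbitrary Noetherian base, commute with base change, and are flat. We then determine exactly the formal periods of a periodic point in every characteristic and give optimal lower bounds for multiplicities in positive characteristic. We also show that effectivity fails for singular varieties.

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\geq 0$, let $X/K$ be a non-singular projective variety, and let $\phi:X\to X$ be a morphism. The $n$-th dynatomic cycle of $\phi$ is an alternating sum of cycles of periodic points, designed to isolate the points of primitive period $n$. Hutz \cite{Hutz1} proved that it is effective, as conjectured by Morton and Silverman, and found a necessary condition for a point to occur in it. In this paper we show that it is the cycle of a canonical closed subscheme which varies flatly in families, and that Hutz's condition is sufficient in every characteristic (Theorem \ref{thm_main}). We then bound the multiplicities from below when $p$ divides the period, and prove that the bound is attained in every dimension (Theorem \ref{thm_bound}).

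To state the results, let $P$ be an isolated fixed point of the iterate $\phi^n$. For $d\mid n$ let $a_P(d)$ be the length at $P$ of the scheme of fixed points of $\phi^d$. This is also the intersection multiplicity of the graph of $\phi^d$ with the diagonal \cite[Section 2.1]{Hutz1}. Put
\begin{equation*}
a_P^{\ast}(n)=\sum_{d\mid n}\mu\left(\frac{n}{d}\right)a_P(d),
\end{equation*}
where $\mu$ is the M\"obius function.

\begin{defn}
The map $\phi^n$ is \emph{non-degenerate} if it has finitely many fixed points. In that case the \emph{$n$-th dynatomic cycle} is $\Phi_n^{\ast}(\phi)=\sum_P a_P^{\ast}(n)(P)$. The point $P$ has \emph{formal period} $n$ if $a_P^{\ast}(n)>0$. Its \emph{primitive period} is the least $m\geq 1$ with $\phi^m(P)=P$.
\end{defn}

For a polynomial in one variable, $\Phi_n^{\ast}(\phi)$ is the divisor of the dynatomic polynomial. That polynomial makes sense over any ring, so it carries more information than the cycle. Morton and Silverman \cite{MS} proved effectivity and determined the formal periods for curves. Hutz proved effectivity in all dimensions using standard bases \cite{Hutz1} and gave a second argument using deformations \cite{Hutz2}. Neither argument produces a subscheme. Over $\mathbb{C}$ the numbers $a_P^{\ast}(n)$ are the local Dold indices. Zhang \cite{Zhang1} determined when they are positive, and their possible values are studied in \cite{QQ,Zhang2}.

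In Section \ref{sect_scheme} we define a closed subscheme $Y_n$ of $X$ for every endomorphism of a smooth separated scheme over a locally Noetherian base, with no assumption of projectivity or non-degeneracy. It commutes with base change, it is flat wherever it is quasi-finite, and its length at an isolated fixed point $P$ of $\phi^n$ is $a_P^{\ast}(n)$. Inside the scheme of fixed points of $\phi^n$, it is cut out locally by one determinant for each prime factor of $n$. Evaluating these determinants shows that a point $P$ of primitive period $m$ has formal period $n$ \emph{if and only if}
\begin{equation*}
n=m\qquad\text{or}\qquad n=m\lcm(r_{i_1},\ldots,r_{i_k})\,p^e\quad (k\geq 1,\ e\geq 0),
\end{equation*}
where the $r_i$ are the multiplicative orders of the eigenvalues of $d\phi^m_P$, and $p^e$ is omitted if $p=0$. The proof does not use the earlier effectivity theorems. Its duality step is the one familiar from the linkage theory of Peskine and Szpiro \cite{PS}.

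In Section \ref{sect_bound} we take $p>0$. If $d\phi_P^m$ has an eigenvalue of order $r$ with an eigenspace of dimension $s$, and if $N=rp^e>1$, we prove that
\begin{equation}\label{eq_intro}
a_P^{\ast}(mN)\geq (N+1)^s-1
\end{equation}
and that this is optimal for all $p$, $r$, $s$, and $e$. More generally, we treat several eigenvalues of pairwise coprime orders. In dimension one, the bound and its optimality belong to the theory of minimally ramified power series, which grew out of work of Sen \cite{Sen} and Keating \cite{Keating}; see Lindahl and Rivera-Letelier \cite[Proposition 3.2]{LRL1} and \cite[Theorem A]{LRL2}. We obtain the inequality by lifting to characteristic zero, an idea used by Lubin \cite{Lubin} in one variable. Most of the work lies in the optimality. Products of one-variable examples have multiplicities that are too large, and we use instead the $p$-th powers of a general Lotka--Volterra vector field. We do not determine the least multiplicity for every prescribed linear part; non-trivial Jordan blocks, for instance, may force larger values.

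In Section \ref{sect_conseq} we apply Theorem \ref{thm_main} to the universal morphism of projective space. We also show that the $n$-th dynatomic cycle is effective on all projective varieties, singular or not, exactly when $n$ has at most two distinct prime factors.

\section{The dynatomic scheme $Y_n$}\label{sect_scheme}

Let $S$ be a locally Noetherian scheme, let $X\to S$ be smooth and separated of relative dimension $b$, and let $\phi:X\to X$ be an $S$-morphism. Products are taken over $S$, and $\ell$ always denotes a prime. The argument has four steps.
\begin{enumerate}
\item Define $Y_n$ and find its local equations (Lemma \ref{lem_eq}).
\item Evaluate these equations at a periodic point (Lemma \ref{lem_value}).
\item Realize the M\"obius sum as an exact sequence (Proposition \ref{prop_exact}).
\item Dualize this sequence to obtain the length and the flatness of $Y_n$ (Proposition \ref{prop_CM} and Theorem \ref{thm_main}).
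\end{enumerate}

\subsection{Local equations}
Index the factors of $X^n$ by $\Z/n\Z$. For $d\mid n$, regard $X^d$ as the closed subscheme of $d$-periodic sequences in $X^n$, and let $\mathcal I_d$ be its ideal sheaf. Consider
\begin{equation*}
F:X^n\to X^n\times X^n,\qquad (x_j)_j\mapsto \bigl((x_{j+1})_j,(\phi(x_j))_j\bigr),
\end{equation*}
and let $\Delta\subset X^n\times X^n$ be the diagonal. The projection to the factor indexed by $0$ identifies $\Per_n=F^{-1}(\Delta)$ with the scheme of fixed points of $\phi^n$ in $X$. Let $\mathcal J_d$ be the ideal sheaf of $F^{-1}\bigl(\Delta\cup(X^d\times X^d)\bigr)$, where the union is scheme-theoretic. Since $F$ maps $X^d$ into $X^d\times X^d$, we have $\mathcal J_d\subset\mathcal I_d$.

\begin{defn}
The \emph{$n$-th dynatomic scheme} $Y_n$ is the closed subscheme of $\Per_n$ cut out by the Fitting ideals $\Fitt_0(\mathcal I_{n/\ell}/\mathcal J_{n/\ell})$ for $\ell\mid n$.
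\end{defn}

The schemes $\Delta$ and $X^d\times X^d$ and their intersection $X^d$ are flat over $S$. Hence their union is flat and commutes with base change. It follows that $\mathcal I_d/\mathcal J_d$, and therefore $Y_n$, commutes with base change. The construction is invariant under the cyclic shift of $X^n$, which acts on $\Per_n$ as $\phi$. So $\phi$ preserves $Y_n$.

Until Theorem \ref{thm_main}, let $S=\Spec R$, where $R$ is a complete Noetherian local ring with algebraically closed residue field $K$. Let $P$ be a $K$-point of the closed fibre with primitive period $m\mid n$, and put $N=n/m$. Choose formal coordinates at each of the $m$ points $\phi^j(P)$. Near $\phi^j(P)$ the map is given by a $b$-tuple $\phi_j$ of power series over $R$, whose constant terms are non-units and which depends only on $j$ modulo $m$. For $m\mid d\mid n$ put
\begin{equation*}
B_d=R[[x_j : j\in\Z/d\Z]],\qquad f_j=x_{j+1}-\phi_j(x_j),\qquad Q_d=B_d/(f_j : j\in \Z/d\Z),
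\end{equation*}
where each $x_j$ is a $b$-tuple of variables. Then $Q_d$ is the completed local ring of $\Per_d$ at $P$. In $B_n$ consider the two columns of $(n-d)b$ elements
\begin{equation*}
z=(x_{j+d}-x_j)_{0\leq j<n-d},\qquad g=(f_{j+d}-f_j)_{0\leq j<n-d}.
\end{equation*}
The kernel of $B_n\to B_d$ is generated by $z$ and contains $g$. Write $g=Cz$ with $C$ a square matrix, and let $\delta_d\in Q_n$ be the image of $\det C$.

\begin{lem}\label{lem_eq}
The ideal of $Y_n$ in $Q_n$ is generated by the $\delta_{n/\ell}$ with $\ell\mid N$.
\end{lem}

\begin{proof}
If $m\nmid d$, the completed stalk of $\mathcal I_d/\mathcal J_d$ is $Q_n$, which imposes no condition on $\Per_n$. Suppose that $m\mid d$. Let $(u_j,u_j')$ be the coordinates on $X^n\times X^n$ and put $h_j=u_j-u_j'$. The ideal of $\Delta$ is generated by the $h_j$, and that of $X^d\times X^d$ by the $h_{j+d}-h_j$ and the $u_{j+d}-u_j$. These are linear subspaces, and the ideal of their union is
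\begin{equation*}
(h_{j+d}-h_j)_j+(h_j)_j\cdot(u_{j+d}-u_j)_j.
\end{equation*}
Pulling back by $F$, we find that the completed stalk of $\mathcal I_d/\mathcal J_d$ is $\bigl((z)/(g)\bigr)\otimes Q_n$. This module has generators $z$, and its relations are the rows of $C$ together with the Koszul relations.

It remains to see that a maximal minor involving a Koszul relation vanishes in $Q_n$. Let $\iota$ be contraction with $z$ on the exterior algebra of the free module on the generators. Such a minor is $\iota(e_i\wedge e_j)\wedge\omega$, where $\omega$ is a product of relations. Since $e_i\wedge e_j\wedge\omega=0$ for reasons of degree, the minor equals $-e_i\wedge e_j\wedge\iota(\omega)$. As $\iota$ sends each relation into $(g)$, the minor lies in $(g)$.
\end{proof}

\begin{lem}\label{lem_value}
Let $\Lambda$ be the Jacobian matrix of $\phi^m$ at $P$ on the closed fibre. The image of $\delta_{n/\ell}$ in $K$ is
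\begin{equation*}
\pm\det\left(1+\Lambda^{N/\ell}+\Lambda^{2N/\ell}+\cdots+\Lambda^{(\ell-1)N/\ell}\right).
\end{equation*}
\end{lem}

\begin{proof}
Let $\Lambda_j$ be the linear part of $\phi_j$ over $K$. On $d$-periodic sequences, the operator $(x_j)\mapsto(x_{j+1}-\Lambda_jx_j)$ has determinant $\pm\det(1-\Lambda^{d/m})$. The image of $C$ over $K$ is the matrix of this operator on $n$-periodic sequences modulo $d$-periodic ones. Its determinant is therefore $\pm\det(1-\Lambda^{n/m})/\det(1-\Lambda^{d/m})$ for general $\Lambda_j$. The lemma is a polynomial identity in the $\Lambda_j$, so it always holds.
\end{proof}

\subsection{An exact sequence}
For a set $T$ of primes dividing $N$, put $n_T=n/\prod_{\ell\in T}\ell$ and $Q^i=\bigoplus_{\#T=i}Q_{n_T}$. The natural surjections, with the usual alternating signs, form a complex
\begin{equation*}
Q^{\bullet}:\qquad Q_n\longrightarrow\bigoplus_{\ell\mid N}Q_{n/\ell}\longrightarrow\bigoplus_{\ell<\ell'}Q_{n/\ell\ell'}\longrightarrow\cdots.
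\end{equation*}

\begin{prop}\label{prop_exact}
Assume that $R$ is regular and $\dim Q_n=\dim R$. Then $H^i(Q^{\bullet})=0$ for all $i>0$.
\end{prop}

\begin{proof}
Each $Q_d$ is a quotient of $Q_n$, so the $db$ equations $f_j$ form a regular sequence in $B_d$. Their Koszul complex $\mathcal K_{\bullet}(d)$ is thus a resolution of $Q_d$. The projections $\Z/d\Z\to\Z/d'\Z$ induce maps of Koszul complexes, and we obtain a double complex with $\bigoplus_{\#T=i}\mathcal K_h(n_T)$ in total degree $i-h$. Its total complex is quasi-isomorphic to $Q^{\bullet}$. It suffices to show that for each fixed $h\geq 0$ the complex $\bigoplus_T\mathcal K_h(n_T)$ is exact for $i>0$, since the total complex then has no cohomology in positive degrees.

For a finite set $E$, consider the $R$-module
\begin{equation*}
R[[x_j : j\in E]]\otimes_R{\textstyle\bigwedge^h}\Bigl(\bigoplus_{j\in E}R^b\Bigr).
\end{equation*}
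This is a covariant functor of the \emph{set} $E$, and its value on $\Z/d\Z$ is $\mathcal K_h(d)$. Write $\Z/n\Z=\prod_{\ell}\Z/\ell^{a_\ell}\Z$, and for each $\ell\mid N$ choose a set-theoretic section of $\Z/\ell^{a_\ell}\Z\to\Z/\ell^{a_\ell-1}\Z$. These sections give commuting idempotent maps $\pi_\ell$ of $\Z/n\Z$, hence of $\mathcal K_h(n)$. They identify $\mathcal K_h(n_T)$ with the image of $\prod_{\ell\in T}\pi_\ell$, and the transition maps with the $\pi_\ell$.

Decompose $\mathcal K_h(n)=\bigoplus_U M_U$, where $\pi_\ell$ acts on $M_U$ as $1$ for $\ell\in U$ and as $0$ otherwise. The summand of our complex belonging to $U$ is $\bigoplus_{T\subset U}M_U$. It is $M_U$ tensored with the augmented cochain complex of the simplex on $U$. It is exact if $U\neq\emptyset$, and it lies in degree $i=0$ if $U=\emptyset$.
\end{proof}

We recall two standard facts.
\begin{thm}\textup{(\cite[Corollary 2.3.10 and Theorem 3.3.10]{BH})}\label{thm_BH}
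\begin{enumerate}
\item If $\mathbf a$ and $\mathbf y$ are regular sequences of the same length in a Noetherian local ring and $\mathbf a=C\mathbf y$, then $(\mathbf a):(\mathbf y)=(\mathbf a,\det C)$.
\item Over a Gorenstein local ring $Q$, the functor $\Hom_Q(-,Q)$ is an exact duality on maximal Cohen--Macaulay modules.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop_CM}
Assume that $R$ is regular and $\dim Q_n=\dim R$. Then the ring $Q^{\ast}=Q_n/(\delta_{n/\ell}:\ell\mid N)$ is either zero or Cohen--Macaulay of dimension $\dim R$. If $R=K$, then $\dim_KQ^{\ast}=a_P^{\ast}(n)$.
\end{prop}

\begin{proof}
Let $H=H^0(Q^{\bullet})$, so that $0\to H\to Q^0\to Q^1\to\cdots$ is a bounded exact sequence. The ring $Q_n$ is a complete intersection and each $Q_d$ is a maximal Cohen--Macaulay module over it. Working from the right with the depth lemma, we see that every kernel in the sequence is maximal Cohen--Macaulay or zero. By Theorem \ref{thm_BH}(2), the sequence
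\begin{equation*}
\bigoplus_{\ell\mid N}\Hom(Q_{n/\ell},Q_n)\longrightarrow Q_n\longrightarrow\Hom(H,Q_n)\longrightarrow 0
\end{equation*}
is exact, and its last term is maximal Cohen--Macaulay or zero.

The rings $Q_n$ and $Q_d$ are the quotients of $B_n$ by the regular sequences $(f_0,\ldots,f_{d-1},g)$ and $(f_0,\ldots,f_{d-1},z)$. By Theorem \ref{thm_BH}(1), the image of $\Hom(Q_d,Q_n)$ in $Q_n$ is $(\delta_d)$. Hence $Q^{\ast}\cong\Hom(H,Q_n)$. If $R=K$, duality preserves length, so
\begin{equation*}
\dim_KQ^{\ast}=\dim_KH=\sum_T(-1)^{\#T}a_P(n_T)=a_P^{\ast}(n).
\end{equation*}
The last equality holds because $a_P(d)=0$ when $m\nmid d$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm_main}
Let $X$ be a smooth separated scheme over a locally Noetherian scheme $S$, let $\phi:X\to X$ be an $S$-morphism, and let $n\geq 1$. The closed subscheme $Y_n\subset X$ is preserved by $\phi$ and commutes with base change. Let $P$ be a $K$-point of a geometric fibre $X_K$, and define
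\begin{enumerate}
\item[] $p=$ the characteristic of $K$,
\item[] $m=$ the primitive period of $P$ (possibly $\infty$),
\item[] $r_1,r_2,\ldots=$ the orders of the eigenvalues of $d\phi^m_P$ that are roots of unity.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item\label{main1} The point $P$ lies on $Y_n$ if and only if $n$ has one of the following forms:
\begin{enumerate}
\item $n=m$;
\item $n=m\lcm(r_{i_1},\ldots,r_{i_k})$ with $k\geq 1$;
\item $n=m\lcm(r_{i_1},\ldots,r_{i_k})p^e$ with $k\geq 1$, $p>0$, and $e\geq 1$.
\end{enumerate}
\item\label{main2} If $P$ is an isolated fixed point of $\phi^n$ on $X_K$, then $a_P^{\ast}(n)$ is the length of $(Y_n)_K$ at $P$. In particular $a_P^{\ast}(n)\geq 0$, with strict inequality exactly in the cases listed in \textup{(\ref{main1})}.
\item\label{main3} The morphism $Y_n\to S$ is flat at every point that is isolated in its fibre.
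\end{enumerate}
\end{thm}

\begin{proof}
The first assertion was proved above, and (\ref{main2}) follows from (\ref{main1}), Lemma \ref{lem_eq}, and Proposition \ref{prop_CM} with $R=K$.

For (\ref{main1}), we may assume that $m\mid n$ and $N=n/m>1$. By Lemmas \ref{lem_eq} and \ref{lem_value}, we have $P\in Y_n$ if and only if for every $\ell\mid N$ some eigenvalue $\lambda$ satisfies $\sum_{i<\ell}\lambda^{iN/\ell}=0$. For $\ell\neq p$ this says that the order of $\lambda$ divides $N$ but not $N/\ell$. For $\ell=p$ the sum is $(\lambda^{N/p}-1)^{p-1}$, so it says that the order of $\lambda$ divides $N$. Together, these conditions say that some $r_i$ divides $N$ and that the least common multiple of all such $r_i$ is the part of $N$ prime to $p$ (all of $N$ if $p=0$). This proves (\ref{main1}).

For (\ref{main3}), a faithfully flat local base change reduces us to $S=\Spec R$ as above. We must show that $Q^{\ast}$ is flat over $R$ if $Q^{\ast}\otimes_RK$ has finite length. The definition of $Q^{\ast}$ and the proof of Proposition \ref{prop_CM} involve only the power series $\phi_j$, so we may deform them. Write $R$ as a quotient of a complete regular local ring $R_0$, lift the $\phi_j$ to $R_0$, and replace them by
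\begin{equation*}
\phi_j(x)+\sum_{|\alpha|<n}t_{j,\alpha}x^{\alpha}\qquad(j\in\Z/m\Z),
\end{equation*}
where the $t_{j,\alpha}$ are $b$-tuples of new variables. The original ring $Q^{\ast}$ is a base change of the new one, so we may assume that $R=R_0[[t]]$.

We claim that now $\dim Q_n=\dim R$. Let $\mathfrak p$ be a prime of $B_n$ containing all the $f_j$, and let $d$ be least such that $m\mid d\mid n$ and $\mathfrak p$ comes from $B_d$. If $j\equiv j'\pmod m$ and $x_j\equiv x_{j'}\pmod{\mathfrak p}$, the equations give $x_{j+i}\equiv x_{j'+i}$ for all $i$, so $d\mid j-j'$. Thus the points $x_j$, with $j\in\Z/d\Z$ in a fixed class modulo $m$, are distinct over the residue field of $\mathfrak p$. Polynomials of degree less than $n$ take arbitrary values at $n$ or fewer distinct points. Hence the Jacobian matrix of $f_0,\ldots,f_{d-1}$ with respect to $t$ has rank $db$ at $\mathfrak p$. So $\mathfrak p$ has height at least $db$ in the regular ring $B_d$, and at least $nb$ in $B_n$. This proves the claim.

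By Proposition \ref{prop_CM}, $Q^{\ast}$ is Cohen--Macaulay of dimension $\dim R$. It is finite over $R$, being complete with finite closed fibre. Since $R$ is regular, $Q^{\ast}$ is free by the Auslander--Buchsbaum formula.
\end{proof}

\begin{cor}\label{cor_spec}
Let $S$ be the spectrum of a complete discrete valuation ring with algebraically closed residue field, and let $P$ be a section fixed by $\phi$. If $P$ is an isolated fixed point of $\phi^n$ on the special fibre, the same is true on the generic fibre. The values of $a_P(n)$ and $a_P^{\ast}(n)$ on the generic fibre are at most their values on the special fibre.
\end{cor}

\begin{proof}
The completed local rings of $\Per_n$ and $Y_n$ at the special point are finite over the base. The local rings at the generic point of $P$ are factors of their generic fibres. Apply Nakayama's lemma and Theorem \ref{thm_main}(\ref{main2}).
\end{proof}

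\section{The least multiplicity of a formal periodic point}\label{sect_bound}

In this section $K$ is algebraically closed of characteristic $p>0$. We first compute the multiplicities of the $p$-th powers of a general vector field of a special shape. We then pass from vector fields to maps and compare the result with a lower bound that comes from Corollary \ref{cor_spec}.

\subsection{Lotka--Volterra vector fields}
We consider derivations $D=\sum_{i=1}^s\theta_ix_i\,\partial/\partial x_i$ on $\A^s$. We call $\theta=(\theta_i)$ the \emph{coefficient vector} of $D$, write $\langle D\rangle$ for the ideal generated by its entries, and say that $D$ \emph{vanishes} at $\xi$ if $\theta(\xi)=0$. The Euler field $E$ has coefficient vector $\one=(1,\ldots,1)$. The coefficients of $D^p$ are $\theta_i^p+D^{p-1}\theta_i$, so $\langle D^p\rangle\subset\langle D\rangle$.

If $D$ vanishes at a point $\xi$ of the torus $(K^{\ast})^s$, its \emph{linear part} is the matrix $\Lambda=(x_j\,\partial\theta_i/\partial x_j)(\xi)$. It sends the value at $\xi$ of any field $D'$ to that of $[D',D]$. Applying $D$ repeatedly to $\theta$ gives
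\begin{equation}\label{eq_M}
\text{coefficient vector of }D^p=M\theta,\qquad M(\xi)=\Lambda^{p-1},
\end{equation}
where the matrix $M$ depends polynomially on $x$ and on any parameters in $D$. In particular, $D^p$ has linear part $\Lambda^p$. We also use the identity
\begin{equation}\label{eq_ad}
(D+\epsilon D')^{p^k}\equiv D^{p^k}+\epsilon\,\ad(D)^{p^k-1}(D')\pmod{\epsilon^2}.
\end{equation}

For an $s\times s$ matrix $A$, let $w=w_A$ be the field with coefficient vector $Ax$. Put
\begin{equation*}
L_j=\text{the coefficient vector of }w^{p^j},\qquad \omega_j=\bigl(w^{p^j-1}x_1,\ldots,w^{p^j-1}x_s\bigr).
\end{equation*}
The entries of $L_j$ are homogeneous of degree $p^j$ in $x$ and in $A$. Since $w$ commutes with its powers, $wL_{j-1}=w^{p^{j-1}}L_0$, and so
\begin{equation}\label{eq_rec}
L_0=A\omega_0,\qquad L_j=L_{j-1}^{(p)}+A\omega_j,
\end{equation}
where $(p)$ denotes the entrywise $p$-th power. We have $[E,w]=w$, so $w^p$ commutes with $E$, and Jacobson's formula gives $(E+aw)^p=E+aw+a^pw^p$ for a scalar $a$. Therefore, for $k\geq 1$,
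\begin{equation}\label{eq_theta}
\Theta_k(a):=(E+aw)^{p^{k-1}}=E+\sum_{j<k}a^{p^j}w^{p^j},\qquad \Theta_k(a)^p-\Theta_k(a)=a^{p^k}w^{p^k}.
\end{equation}

Call $\xi\neq 0$ a \emph{zero of rank $\rho$} if $\rho$ is the least $j$ with $L_j(\xi)=0$. The vectors $L_0(\xi),\ldots,L_{\rho-1}(\xi)$ are then independent, since repeated $p$-th powers of a relation would give $L_{\rho-1}(\xi)=0$. In particular $\rho\leq s$. For a zero in the torus, let $\nu$ be the algebraic multiplicity of the eigenvalue $0$ in the linear part of $w^{p^j}$, for any $j\geq\rho$. That linear part kills $\one$ and all the $L_i(\xi)$, so $\nu\geq\max(\rho,1)$.

\begin{defn}
A zero $\xi$ is \emph{good} if it lies in the torus, $\rho=\nu$, and the vectors $\omega_0(\xi),\ldots,\omega_{\rho-1}(\xi)$ are linearly independent.
\end{defn}

\begin{lem}\label{lem_good}
Let $\xi$ be a good zero of rank $k$. Then $\omega_k(\xi)\neq 0$, and $\Theta_k(a)$ vanishes at $\xi$ for some $a\in K^{\ast}$. The linear part $\Lambda$ of $\Theta_k(a)$ sends $L_0(\xi)$ to $-L_0(\xi)$ and kills $L_1(\xi),\ldots,L_{k-1}(\xi)$. Its other $s-k$ eigenvalues do not lie in $\F_p$.
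\end{lem}

\begin{proof}
By (\ref{eq_rec}), $A\omega_k(\xi)=-L_{k-1}(\xi)^{(p)}\neq 0$. Since $\nu=k$, the vector $\one$ is a combination of the $L_j(\xi)$, so some field $E+\sum_{j<k}a_jw^{p^j}$ vanishes at $\xi$. Subtracting this field from its $p$-th power gives $a_j=a_{j-1}^p$ for $1\leq j<k$. So the field is $\Theta_k(a_0)$, and $a_0\neq 0$. The action of $\Lambda$ on the $L_j(\xi)$ is read off from the commutators. By (\ref{eq_theta}), exactly $\nu=k$ eigenvalues of $\Lambda$ lie in $\F_p$.
\end{proof}

The next proposition is the main point of the section.

\begin{prop}\label{prop_codim}
Let $\mathcal Z_s$ be the set of $s\times s$ matrices for which the point $\one$ is a zero, and let $\mathcal B_s\subset\mathcal Z_s$ be the set for which this zero is not good. In the space of all matrices, $\mathcal Z_s$ has codimension at least $s-1$ and $\mathcal B_s$ has codimension at least $s$.
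\end{prop}

\begin{proof}
On $\mathcal Z_s$ the function $\rho$ is lower semicontinuous and $\nu$ is upper semicontinuous, so both sets are closed cones. For $s=1$ we have $w^p=0$ and $\mathcal B_1=\{0\}$. Let $s\geq 2$ and argue by induction. Let $\mathcal T$ be the linear space of matrices
\begin{equation*}
A=\begin{pmatrix}A'&0\\ \alpha&\beta\end{pmatrix},\qquad \alpha\in K^{s-1},\quad\beta\in K.
\end{equation*}
Primes will refer to the system $A'$ in the first $s-1$ variables, and vectors are evaluated at $\one$. We use the following fact throughout: an irreducible closed cone of codimension $c$ meets every linear subspace, and each component of the intersection has codimension at most $c$ in that subspace.

\smallskip
\emph{Step 1: Restriction to $\mathcal T$.}
For $A\in\mathcal T$, the function $z=1/x_s$ satisfies $wz=-(\alpha x')z-\beta$. On the line $x'=\one$ we therefore have
\begin{equation*}
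w^{p^j}z=-\bigl(f_j(\alpha)z+\beta g_j(\alpha)\bigr),
\end{equation*}
where $f_j$ and $g_j$ are polynomials in $\alpha$ with leading forms $(\sum\alpha_i)^{p^j}$ and $(\sum\alpha_i)^{p^j-1}$. The last entry of $L_j$ is $f_j+\beta g_j$, and (\ref{eq_rec}) gives
\begin{equation}\label{eq_f}
f_0=\alpha\omega_0',\qquad f_j=f_{j-1}^p+\alpha\omega_j'.
\end{equation}
The fibres of $\mathcal Z_s\cap\mathcal T\to\mathcal Z_{s-1}$ are thus proper closed subsets of $K^s$. So $\mathcal Z_s\cap\mathcal T$ has codimension at least $s-1$ in $\mathcal T$, which proves the assertion about $\mathcal Z_s$.

Suppose that a component $\mathcal C$ of $\mathcal B_s$ has codimension at most $s-1$. A component of $\mathcal C\cap\mathcal T$ must then have an image of codimension $s-2$ in the space of matrices $A'$, with hypersurfaces as fibres. This image is not contained in $\mathcal B_{s-1}$. Hence $\mathcal C$ contains $\{A'\}\times H$, where $\one$ is a good zero of some rank $k$ for $A'$ and $H\subset K^s$ is an irreducible hypersurface. Rescaling the matrices, we may assume that $a=1$ in Lemma \ref{lem_good}. We fix $A'$ and write $\Theta=\Theta_k(1)$.

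\smallskip
\emph{Step 2: The hypersurface $H$.}
The field $\Theta$ is tangent to the line $x'=\one$. On this line, by (\ref{eq_theta}),
\begin{equation}\label{eq_line}
\Theta z=-(uz+\beta u_1),\qquad w^{p^k}z=(u^{p-1}-1)\,\Theta z,
\end{equation}
where $u=1+\sum_{j<k}f_j$ and $u_1=\sum_{j<k}g_j$. In particular $f_k=u^p-u$. Put $\sigma_j=\omega_0'+\cdots+\omega_j'$. By (\ref{eq_f}),
\begin{equation*}
u=1+\alpha\sigma_{k-1}+(\alpha\sigma_{k-2})^p+\cdots+(\alpha\sigma_0)^{p^{k-1}}.
\end{equation*}
The vectors $\sigma_0,\ldots,\sigma_{k-1}$ are independent, so $u-c$ is irreducible for every constant $c$. It does not divide $u_1$, which is non-zero and of smaller degree.

If $u\notin\F_p$, then on the line the fields $w^{p^j}$ with $j\geq k$ are non-zero multiples of one another and have non-zero linear part. In that case a zero at $\one$ has $\rho=\nu=k$ and is good. Hence
\begin{equation*}
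H=\{u=c\}\quad\text{for some }c\in\F_p.
\end{equation*}
On $H$ we have $\nu=k+1$ and $\rho\geq k$.

Let $y=u+\beta u_1$ be the last coefficient of $\Theta$ at $\one$. Summing the last entries of (\ref{eq_rec}) over $0\leq j\leq k$ and using (\ref{eq_line}), we obtain
\begin{equation*}
\alpha\sigma_k+\beta\,(\omega_0+\cdots+\omega_k)_s=u^{p-1}y-y^p
\end{equation*}
for all $\alpha$ and $\beta$. Taking $\beta=0$ shows that $\sigma_k=0$. At a general point of $H$ we have $y\notin\F_p$, so the right side is non-zero. There $\omega_0+\cdots+\omega_k$ is a non-zero multiple of the last basis vector, and so $\omega_0,\ldots,\omega_k$ are independent. If $c=0$, the last entry of $L_k$ at such a point is $-y\neq 0$, so $\rho=k+1$ and the zero is good. Hence $c\neq 0$.

By semicontinuity, a general point of $\mathcal C$ has $k\leq\rho\leq\nu\leq k+1$ and independent $\omega_0,\ldots,\omega_k$. Since it is not good, it has $\rho=k$. We conclude that
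\begin{equation}\label{eq_C}
L_k(\one)=0\quad\text{on }\mathcal C.
\end{equation}

\smallskip
\emph{Step 3: A non-vanishing statement.}
In the rest of this proof put $N=p^k-1$. We claim that
\begin{equation*}
\Psi=\bigl(w^Nx_s-w^{N-1}x_s\bigr)(\one)
\end{equation*}
does not vanish identically on $H$. By Lemma \ref{lem_good}, some entry of $\omega_k'$, say the $i$-th, is non-zero. Let $e_i$ be the $i$-th basis vector. For $\kappa\in K$ let $\partial$ be the field with $(\alpha,\beta)=(\kappa e_i,0)$, and call its last variable $G$, so that $\partial G=\kappa x_iG$. Put
\begin{equation*}
U(\kappa)=u(\kappa e_i)-1,\qquad W(\kappa)=(\partial^NG)(\one).
\end{equation*}
The polynomial $U$ is additive, $W$ is monic of degree $N$, and $(\partial^NG^j)(\one)=W(j\kappa)$. The polynomial $U^p-U=f_k(\kappa e_i)$ has degree $N+1$, and it is separable by (\ref{eq_f}) and the choice of $i$. So it has a root $\kappa_1$ with $W(\kappa_1)\neq 0$. Whenever $U(\kappa)\in\F_p$, the field $\partial^{N+1}$ vanishes at $\one$, and hence every function $\partial^h\varphi$ with $h>N$ vanishes there.

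Suppose that $U(\kappa_1)=0$. Then, for $\kappa=\kappa_1$, the field $E'+\sum_{j<k}\partial^{p^j}$ vanishes at $\one$, where $E'$ is the Euler field in $x'$. But this field, applied to $\partial^NG$, takes the value $NW(\kappa_1)\neq 0$ at $\one$, because $\partial^NG$ has degree $N$ in $x'$. So $U(\kappa_1)\in\F_p^{\ast}$. We can therefore choose $\kappa\neq 0$ and $1\leq j\leq p-1$ with $U(\kappa)=c$ and $j\kappa=\kappa_1$.

Let $A_i'$ be the $i$-th row of $A'$. By (\ref{eq_rec}) and (\ref{eq_f}), $u(A_i')$ is the $i$-th coefficient of $\Theta'$ at $\one$, which is $0$. So $\alpha=A_i'+\kappa e_i$ satisfies $u(\alpha)=c$, and $(\alpha,\beta)\in H$ for every $\beta$. The function
\begin{equation*}
\varphi=\frac{\partial G}{\kappa-\beta(G-1)}=\sum_{h\geq 1}\beta^{h-1}\kappa^{-h}(G-1)^{h-1}\,\partial G
\end{equation*}
satisfies $\varphi(\one)=1$ and $\partial\varphi=(\alpha x'+\beta\varphi)\varphi$. Thus $\Psi=(\partial^N\varphi-\partial^{N-1}\varphi)(\one)$. For $1\leq h\leq p-1$, the coefficient of $\beta^{h-1}$ in $\Psi$ is
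\begin{equation*}
-\frac{1}{h\kappa^h}\,\bigl(\partial^N(G-1)^h\bigr)(\one).
\end{equation*}
If all of these vanished, we would have $W(\kappa_1)=(\partial^NG^j)(\one)=0$. This proves the claim.

\smallskip
\emph{Step 4: Leaving $\mathcal T$.}
Fix $A_0\in\{A'\}\times H$ with $\Psi\neq 0$. Let $\mathcal T_1$ be the linear space of matrices of the fields $w_A+\epsilon x_sE$, with $A\in\mathcal T$ and $\epsilon\in K$. We work in the completed local ring of $\mathcal T_1$ at $A_0$. Write the first $s-1$ entries of $L_k(\one)$ as $F_0+\epsilon F_1$, where $F_0$ is the vector $L_k'(\one)$ for the variable upper left block.

Let $\Lambda$ be the linear part of $\Theta'$ for our fixed $A'$. By Lemma \ref{lem_good} there is a row vector $\eta$ with $\eta\Lambda=-\eta$ and $\eta L_0'=1$. It kills $L_1',\ldots,L_{k-1}'$, so $\eta\one=-1$. Moreover, $\Lambda^{p-1}-1$ maps $\ker\eta$ bijectively to itself. Since
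\begin{equation*}
\ad(w)^N(x_sE)=(w^Nx_s)E+(w^{N-1}x_s)w,
\end{equation*}
equation (\ref{eq_ad}) gives $\eta F_1(A_0)=-\Psi\neq 0$.

Let $\theta(a)$ be the coefficient vector at $\one$ of $\Theta_k'(a)$ for the variable block. As $\partial\theta/\partial a=L_0'$, Hensel's lemma gives an element $a$ of our ring, with value $1$ at $A_0$, such that $\eta\theta(a)=0$. By (\ref{eq_M}) and (\ref{eq_theta}),
\begin{equation*}
a^{p^k}F_0=(M-1)\theta(a),\qquad M(A_0)=\Lambda^{p-1}.
\end{equation*}
So $F_0$ lies in $(M-1)(\ker\eta)$, which is a direct summand of corank one reducing to $\ker\eta$. Hence $\tilde\eta F_0=0$ for some lift $\tilde\eta$ of $\eta$, and $\tilde\eta(F_0+\epsilon F_1)$ is $\epsilon$ times a unit.

By (\ref{eq_C}), the set $\mathcal C\cap\mathcal T_1$ is therefore contained in $\mathcal Z_s\cap\mathcal T$ near $A_0$. By Step 1 it has codimension at least $s$ in $\mathcal T_1$ there. This contradicts the assumption that $\mathcal C$ has codimension at most $s-1$.
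\end{proof}

\begin{cor}\label{cor_general}
For $A$ in a dense open set of matrices, there are only finitely many zeros up to scaling, and all of them are good.
\end{cor}

\begin{proof}
Rescaling the coordinates identifies a pair $(A,\xi)$, with $\xi$ in the torus, with $(A\,\mathrm{diag}(\xi),\one)$. Since the torus of $\PP^{s-1}$ has dimension $s-1$, Proposition \ref{prop_codim} gives the assertion for zeros in the torus.

A zero $\xi$ whose non-zero coordinates form a proper subset $I$ is a zero in the torus for the principal submatrix $A_I$. For general $A_I$ this leaves finitely many possibilities up to scaling. For $i\notin I$, the $i$-th entry of $L_s(\xi)$ is a polynomial in the entries $A_{ij}$, $j\in I$, with leading form $(\sum_jA_{ij}\xi_j)^{p^s}$. It is non-zero for general $A$, so there are no such zeros.
\end{proof}

\subsection{Multiplicities of $p$-th powers}
We write
\begin{equation*}
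\qb{e}{k}=\prod_{j=0}^{k-1}\frac{p^e-p^j}{p^k-p^j}
\end{equation*}
for the Gaussian binomial coefficient. It is zero for $0\leq e<k$.

\begin{prop}\label{prop_vf}
Let $A$ be as in Corollary \ref{cor_general}. Let $h$ be a linear form such that $h(\omega_k(\xi))\neq 0$ for each zero $\xi$, where $k$ is the rank of $\xi$. Put $v=(1+h)w$. Then for all $e\geq 0$,
\begin{equation*}
t_e:=\dim_KK[[x_1,\ldots,x_s]]/\langle v^{p^e}\rangle=1+p^s+p^{2s}+\cdots+p^{es}.
\end{equation*}
\end{prop}

\begin{proof}
There are no zeros of rank $0$, so $A$ is invertible and $t_0=1$. The coefficients of $v^{p^e}$ have order at least $p^e$, and their parts of degree $p^e$ are the entries of $L_e$. Blow up the origin and regard the zeros $\xi$ as points of the exceptional divisor, normalized by $\xi_1=1$. Let $\OO_\xi$ be the completed local ring of the blow-up at $\xi$. The exceptional divisor has local equation $y=x_1$, and the fields $x_i\,\partial/\partial x_i$ are a basis of the continuous derivations of $\OO_\xi$ that preserve $(y)$. Put $v_j=y^{-p^j}v^{p^j}$, so that $v_{j+1}=v_j^p$ for $j\geq 1$. The formula for intersection multiplicities under blowing up \cite[Theorem 12.4]{Fulton} gives
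\begin{equation}\label{eq_blow}
t_e=p^{es}+\sum_\xi\dim_K\OO_\xi/\langle v_e\rangle,
\end{equation}
once the terms on the right are known to be finite. (For $s\geq 2$ apply it to general linear combinations of the coefficients, which have order exactly $p^e$. For $s=1$ it is trivial.)

\smallskip
\emph{Step 1: Reduction to dimension $k$.}
Fix a zero $\xi$ of rank $k$, and let $\m$ be the maximal ideal of $\OO=\OO_\xi$. The derivation $v_k$ preserves $\m$ and sends $y$ into $\m^2$. On $\m/(\m^2,y)$ it is dual to the linear part of $w^{p^k}$ on $K^s/K\one$. So the eigenvalue $0$ has multiplicity $k$ on $\m/\m^2$. The generalized eigenspaces of $v_k$ on the quotients $\OO/\m^i$ define a grading $\OO=\bigoplus_\gamma\OO_\gamma$ by a finite subgroup of $K$. Let $J$ be the ideal generated by the $\OO_\gamma$ with $\gamma\neq 0$. For $e\geq k$ the derivation $v_e$ is bijective on these summands, so $J\subset\langle v_e\rangle$.

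The ideal $(y)$ is homogeneous, so there is a homogeneous regular system of parameters in which one parameter, of degree $0$, generates $(y)$. The $s-k$ parameters of non-zero degree generate $J$. Thus $\bar\OO=\OO/J$ and $\bar R=\bar\OO/(y)$ are power series rings in $k$ and $k-1$ variables. The derivation $v$ commutes with $v_k$, so it preserves $J$. Since $y$ is not a zero divisor in $\bar\OO$, every $v_j$ preserves $J$. The derivations of $\bar\OO$ that preserve $(y)$ form a direct summand of rank $k$ of $\bar\OO^s$, which contains $E=y\,\partial/\partial y$ modulo $y$. As $L_0(\xi),\ldots,L_{k-1}(\xi)$ are independent, $v_0,\ldots,v_{k-1}$ is a basis of this summand. Write
\begin{equation*}
v_k=c_0v_0+\cdots+c_{k-1}v_{k-1}\quad\text{on }\bar\OO,
\end{equation*}
where the $c_j$ vanish at $\xi$.

Then $v^{p^k}=\sum_jC_jv^{p^j}$ with $C_j=y^{p^k-p^j}c_j$. Taking the commutator with $v$ gives $vC_j=0$. So $C_j$ is killed by the whole basis, and is a $p$-th power. Hence $c_1,\ldots,c_{k-1}$ are $p$-th powers, and $y$ divides $c_0$.

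We claim that $c_0/y$ is a unit. By (\ref{eq_ad}),
\begin{equation*}
v^{p^k}=w^{p^k}+h(\omega_k)\,w+\text{terms of higher degree}.
\end{equation*}
So the derivative with respect to $y$ of the coefficient vector of $v_k$ at $\xi$ is a non-zero multiple of $L_0(\xi)$. Its derivatives along the exceptional divisor span the image of the linear part of $w^{p^k}$. This image contains the sum of the generalized eigenspaces with non-zero eigenvalue, which has dimension $s-k$ and does not contain $L_0(\xi)$. Therefore $\langle v_k\rangle=J+(c_0,\ldots,c_{k-1})$ has an image of dimension at least $s-k+1$ in $\m/\m^2$. The $c_j$ with $j\geq 1$ contribute nothing to it, which proves the claim. It follows that
\begin{equation*}
n_\xi:=\dim_K\bar\OO/(c_0,\ldots,c_{k-1})=\dim_K\bar R/(c_1,\ldots,c_{k-1}).
\end{equation*}
This number is finite, since $\xi$ is an isolated zero of $L_k$ in $\PP^{s-1}$.

\smallskip
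\emph{Step 2: Local lengths.}
For $e\geq k$, let $\sum_{j<k}R_{e,j}(c)T^{p^j}$ be the remainder of $T^{p^e}$ on division by $T^{p^k}-\sum_jc_jT^{p^j}$. If the indeterminate $c_j$ is given weight $p^k-p^j$, then $R_{e,j}$ is homogeneous of weight $p^e-p^j$. Since the $C_j$ commute with $v$, we have $v_e=\sum_jR_{e,j}(c)v_j$ on $\bar\OO$. The polynomials $R_{e,j}$ vanish simultaneously only at $c=0$. So they define a finite flat self-map of $\A^k$, whose degree is the ratio $\qb{e}{k}$ of the products of the weights. When $c_0=0$ we have $R_{e,0}=0$, and the other $R_{e,j}$ define a finite flat self-map of $\A^{k-1}$ of degree $\qb{e-1}{k-1}$. Consequently
\begin{equation}\label{eq_lengths}
\dim_K\OO/\langle v_e\rangle=\qb{e}{k}n_\xi,\qquad \dim_K\bar R/\langle v_e\rangle=\qb{e-1}{k-1}n_\xi.
\end{equation}
For $e<k$ the ideal $\langle v_e\rangle$ is the unit ideal. So the first formula holds for all $e\geq 0$ and the second for all $e\geq 1$.

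\smallskip
\emph{Step 3: Counting the zeros.}
Let $e\geq 1$ and $q=p^{e-1}$, and introduce a new variable $\tau$. The $s$ coefficients of
\begin{equation*}
D=(\tau E+w)^q=\tau^qE+\sum_{j<e}\tau^{q-p^j}w^{p^j}
\end{equation*}
are forms of degree $q$ in $(\tau,x)$. They define a subscheme $Z\subset\PP^s$ that avoids the point $x=0$. Since $D^p-\tau^{q(p-1)}D=w^{p^e}$, we have $\langle w^{p^e}\rangle\subset\langle D\rangle$. So $Z$ lies over the zeros $\xi$ of rank $k\leq e$, and its part over $\xi$ is defined by $\langle D\rangle$ in $\bar R[\tau]$.

Over $\bar R$ write $E=-\sum_{j<k}a_jv_j$. By Lemma \ref{lem_good}, $a_0$ is a unit. The fields $v_j$ with $j\geq 1$ have no $v_0$-component over $\bar R$. So the $v_0$-component of $D$ is $\tau^{q-1}(1-a_0\tau)$, and there are two contributions to the length.

At $\tau=0$ we have $D=v_{e-1}$. By additivity of multiplicities, the contribution is $(q-1)\dim_K\bar R/\langle v_{e-1}\rangle$.

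Modulo $1-a_0\tau$, the field $D$ lies in the span of $v_1,\ldots,v_{k-1}$. By (\ref{eq_M}), the coefficient vector of $v_e$ is obtained from that of $D$ by the matrix $M-\tau^{q(p-1)}$. At the closed point, $M$ is a multiple of a positive power of the matrix $\Lambda$ of Lemma \ref{lem_good}, so it kills $L_1(\xi),\ldots,L_{k-1}(\xi)$. Thus $M-\tau^{q(p-1)}$ is a split injection on the span of $v_1,\ldots,v_{k-1}$. Hence $\langle D\rangle=\langle v_e\rangle$ there, and the contribution is $\dim_K\bar R/\langle v_e\rangle$.

By (\ref{eq_lengths}), the length of $Z$ over $\xi$ is $n_\xi$ times
\begin{equation*}
(p^{e-1}-1)\qb{e-2}{k-1}+\qb{e-1}{k-1}=p^{e-k}\qb{e-1}{k-1}=\qb{e}{k}-\qb{e-1}{k},
\end{equation*}
where the first term is absent if $e=1$. In particular $Z$ is finite, so its length is $q^s$ by B\'ezout's theorem. Now (\ref{eq_blow}) and (\ref{eq_lengths}) give
\begin{equation*}
t_e-t_{e-1}=p^{es}-p^{(e-1)s}+q^s=p^{es}.\qedhere
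\end{equation*}
\end{proof}

\subsection{Proof of the bound}

\begin{thm}\label{thm_bound}
Let $K$ be algebraically closed of characteristic $p>0$. Let $\lambda_1,\ldots,\lambda_l\in K^{\ast}$ have finite orders $r_1,\ldots,r_l$, where either $l=1$ or the $r_i$ are pairwise coprime and greater than $1$. Let $s_1,\ldots,s_l\geq 1$, and put $r=r_1\cdots r_l$ and $s=s_1+\cdots+s_l$.
\begin{enumerate}
\item\label{bound1} Let $P$ be a point of primitive period $m$ for a morphism $\phi$ of a non-singular variety over $K$. Suppose that the $\lambda_i$-eigenspace of $d\phi_P^m$ has dimension $s_i$ for each $i$. If $e\geq 0$, $rp^e>1$, and $P$ is an isolated fixed point of $\phi^{mrp^e}$, then
\begin{equation}\label{eq_bound}
a_P^{\ast}(mrp^e)\geq\prod_{i=1}^l\bigl((r_ip^e+1)^{s_i}-1\bigr).
\end{equation}
\item\label{bound2} For every $e_0$ there is a morphism of $\PP^s_K$, all of whose iterates are non-degenerate, with a fixed point $P$ as in \textup{(\ref{bound1})} such that equality holds in \textup{(\ref{eq_bound})} for all $e\leq e_0$ with $rp^e>1$.
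\end{enumerate}
\end{thm}

\begin{proof}
By Nakayama's lemma, the multiplicities of finitely many iterates at an isolated fixed point do not change when the map is altered by terms of sufficiently high order. We may therefore pass freely between formal and polynomial maps.

(\ref{bound1}) Put $N=rp^e$. Replacing $\phi$ by $\phi^m$, we may assume that $m=1$ and that $\phi$ is a polynomial map fixing $P=0$, with Jacobian matrix
\begin{equation*}
\begin{pmatrix}\Lambda_0&\ast\\0&\Lambda_1\end{pmatrix}.
\end{equation*}
Here $\Lambda_0$ is the diagonal matrix in which $\lambda_i$ occurs $s_i$ times. Adjoin a primitive $p^e$-th root of unity $\zeta$ to the Witt vectors of $K$. Let $\zeta_i$ be the root of unity lifting $\lambda_i$ with $\zeta_i^{r_i}=\zeta$; it has order $r_ip^e$. Lift $\phi$ to this ring so that it fixes $0$ and its Jacobian has the same shape, with $\zeta_i$ in place of $\lambda_i$. After adding a suitable scalar from the maximal ideal to the lift of $\Lambda_1$, no eigenvalue of that lift is $0$ or an $N$-th root of unity. By Corollary \ref{cor_spec}, it suffices to prove (\ref{eq_bound}) for the lifted map $\psi$, over an algebraically closed field of characteristic zero.

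By the Poincar\'e--Dulac theorem \cite[Chapter 5]{Arnold}, there are formal coordinates in which $\psi$ commutes with the diagonalized semisimple part of its linear part. Let $V_i$ be the $\zeta_i$-eigenspace and $V=\bigoplus V_i$. The components of $\psi$ normal to $V$ contain no monomial in the coordinates of $V$ alone. So $V$ is invariant, and for $d\mid N$ the normal components of $\psi^d(x)-x$ generate the ideal of $V$. We may thus restrict $\psi$ to $V$.

Suppose that a monomial, of degree $d_j$ in the coordinates of $V_j$ for each $j$, occurs in a $V_i$-component of an iterate of $\psi$. Then $\prod_j\zeta_j^{d_j}=\zeta_i$. By the assumption on the $r_j$, this forces $d_i=1+r_in_i$ and $d_j=r_jn_j$ for $j\neq i$, with all $n_j\geq 0$ and $p^e\mid\sum n_j$. Give the coordinates of $V_j$ weight $1/r_j$. Every non-linear monomial in a $V_i$-component then has weight at least $1/r_i+p^e$. The multiplicity of a complete intersection is at least the product of the weighted orders of its equations divided by the product of the weights. Hence
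\begin{equation}\label{eq_weighted}
a_0(d)\geq\prod_{i:\ r_ip^e\mid d}(r_ip^e+1)^{s_i}\qquad(d\mid N).
\end{equation}

Equality holds for the map $\psi_1$ that acts on each coordinate of $V_i$ by $x\mapsto\zeta_ix(1+x^{r_ip^e})$. The generic member of the pencil $(1-t)\psi+t\psi_1$ also satisfies (\ref{eq_weighted}), and it satisfies it with equality by Corollary \ref{cor_spec} at $t=1$. By M\"obius inversion, its multiplicity $a_0^{\ast}(N)$ is the right side of (\ref{eq_bound}). Corollary \ref{cor_spec} at $t=0$ now gives the bound for $\psi$.

(\ref{bound2}) Put $e=e_0$. Choose $A$ and $h$ so general that Proposition \ref{prop_vf} applies to the restriction of $v=(1+h)w_A$ to every coordinate subspace of $\A^s$. This is possible by Corollary \ref{cor_general} and Lemma \ref{lem_good}. Let $r(j)$ be the order of the $j$-th diagonal entry of $\Lambda_0$, and let $\tilde v$ be the pullback of $v$ under $(x_j)\mapsto(x_j^{r(j)})$. Define
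\begin{equation*}
\psi(x)=\bigl(x_j+\epsilon\,\tilde vx_j\bigr)_{1\leq j\leq s},\qquad\phi=\Lambda_0\circ\psi.
\end{equation*}
The map $\psi$ is tangent to the identity and commutes with $\Lambda_0$, so $\phi^{rp^e}=\psi^{rp^e}$. As operators on $K[\epsilon,x]$,
\begin{equation*}
(\psi^{rp^e})^{\ast}-1=\bigl((\psi^r)^{\ast}-1\bigr)^{p^e}\equiv r\,\epsilon^{p^e}\,\tilde v^{p^e}\pmod{\epsilon^{p^e+1}}.
\end{equation*}
Divide the equations $\psi^{rp^e}(x)=x$ by $\epsilon^{p^e}$ and specialize to $\epsilon=0$. By semicontinuity, for all but finitely many $\epsilon\in K$,
\begin{equation*}
a_0(rp^e)\leq\dim_KK[[x]]/\bigl(\tilde v^{p^e}x_1,\ldots,\tilde v^{p^e}x_s\bigr).
\end{equation*}
The $j$-th generator on the right is $x_j$ times a non-zero constant times the pullback of the $j$-th coefficient of $v^{p^e}$. By additivity of multiplicities and Proposition \ref{prop_vf}, the right side equals
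\begin{equation}\label{eq_total}
1+\sum_{\emptyset\neq T\subset\{1,\ldots,s\}}\Bigl(\prod_{j\in T}r(j)\Bigr)\sum_{k=0}^ep^{k\,\#T}
=1+\sum_{k=0}^e\Bigl(\prod_{i=1}^l(r_ip^k+1)^{s_i}-1\Bigr).
\end{equation}

On the other hand, $a_0(rp^e)=\sum_{d\mid rp^e}a_0^{\ast}(d)$, and all the terms are non-negative. Apply (\ref{bound1}) to each non-empty subset of the $\lambda_i$ and each exponent $k\leq e$. For $d=1$ use $a_0^{\ast}(1)\geq 1$, or $a_0^{\ast}(1)\geq 2^s$ if $r=1$. These lower bounds add up to (\ref{eq_total}), so each of them is an equality.

Finally, add $x_j^d$ to the $j$-th component of $\phi$, for one large $d$ and all $j$. The multiplicities are unchanged, and the map extends to a morphism of $\PP^s$ of degree $d\geq 2$. An iterate of such a morphism multiplies the hyperplane class by an integer greater than $1$, so it cannot fix a curve pointwise. Hence it is non-degenerate.
\end{proof}

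\begin{rem}
The condition that $a_0(rp^{e_0})$ be at most (\ref{eq_total}) is open on jets of high order. So equality holds for a \emph{general} map with linear part $\Lambda_0$. For example, a general map tangent to the identity in two variables has $a_P^{\ast}(p^e)=p^{2e}+2p^e$ for $1\leq e\leq e_0$.
\end{rem}

\begin{rem}
An example in Section 3 of the arXiv version of \cite{Hutz1} reports $a_P^{\ast}(3)=1$ for $(x_1+x_1^2+x_1x_2,\ 2x_2+x_1^2)$ in characteristic $3$, which would contradict (\ref{eq_intro}). The correct value is $3$. The fixed scheme of the third iterate lies on the formal invariant curve $x_2=-x_1^2+\cdots$. On that curve the map is $x+x^2-x^3+\cdots$ and its third iterate is $x+2x^5+\cdots$.
\end{rem}

\section{Properties and consequences}\label{sect_conseq}

\subsection{Morphisms of projective space}
Let $d\geq 2$, and let $\Hom_d^b$ be the scheme parametrizing the morphisms $\PP^b\to\PP^b$ of degree $d$. It is open in a projective space over $\Z$.

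\begin{cor}
Let $W_n\subset\PP^b\times\Hom_d^b$ be the Zariski closure, with its reduced structure, of the points of primitive period $n$ of the generic morphism. Then $W_n$ is Cohen--Macaulay, and it is finite and flat over $\Hom_d^b$ of degree
\begin{equation*}
\sum_{k\mid n}\mu\left(\frac{n}{k}\right)\bigl(1+d^k+\cdots+d^{kb}\bigr).
\end{equation*}
For every morphism $\phi$ of degree $d$ over an algebraically closed field, the cycle of the fibre of $W_n$ over $\phi$ is $\Phi_n^{\ast}(\phi)$.
\end{cor}

\begin{proof}
For the universal morphism, $\Per_n$ is proper with finite fibres. So $Y_n$ is finite and flat by Theorem \ref{thm_main}, and it is Cohen--Macaulay because the base is regular. For the $d$-th power map over $\mathbb{C}$, the multipliers at fixed points of the $n$-th iterate are $0$ or $d^n$. Hence the generic fibre of $\Per_n$ is \'etale, and the generic fibre of $Y_n$ is the reduced set of points of primitive period $n$. By flatness $Y_n=W_n$. The degree follows from the count of fixed points in \cite[Section 4.5]{Hutz1}.
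\end{proof}

\subsection{Singular varieties}
The definition of $a_P(n)$ as a length makes sense on any variety, and so does $\Phi_n^{\ast}(\phi)$. The last result shows that smoothness cannot be dropped from Theorem \ref{thm_main}.

\begin{thm}
If $n$ has at most two distinct prime factors, then $\Phi_n^{\ast}(\phi)$ is effective for every morphism $\phi$ of a variety with $\phi^n$ non-degenerate. For every other $n$, there is an automorphism $\phi$ of an irreducible complex projective variety such that $\phi^n$ is non-degenerate and $a_P^{\ast}(n)=-1$ at some fixed point $P$.
\end{thm}

\begin{proof}
Let $I_d\subset\OO_{X,P}$ be the ideal of the fixed scheme of $\phi^d$, so that $I_d+I_{d'}=I_{\gcd(d,d')}$. The case $n=1$ is trivial. If $n$ is a power of $\ell$, then $a_P^{\ast}(n)$ is the length of $I_{n/\ell}/I_n$. If $n$ has two prime factors $\ell$ and $\ell'$, it is the length of $(I_{n/\ell}\cap I_{n/\ell'})/I_n$.

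Otherwise write $n=n_1n_2n_3$ with the $n_i$ pairwise coprime and greater than $1$. Put
\begin{equation*}
F_1=x_2x_3,\qquad F_2=x_1x_3,\qquad F_3=x_1x_2,\qquad F_4=\sum_{i=1}^3x_i^{n_i}x_0^{n-n_i},
\end{equation*}
and let $d_j=\deg F_j$. Let $X\subset\PP^{11}$ be the closure of the affine scheme
\begin{equation*}
x_0=1,\qquad F_j=u_jv_j^{d_j-1}\quad(1\leq j\leq 4).
\end{equation*}
This affine scheme is flat over $\A^3$ with a torus as generic fibre, so $X$ is a variety. Let $\phi$ fix $x_0$ and multiply $x_i$ by a primitive $n_i$-th root of unity. Then $F_j$ is multiplied by an $n$-th root of unity $\chi_j$. Let $\phi$ multiply $v_j$ by $c_j$ and $u_j$ by $\chi_jc_j^{1-d_j}$, where $(c_1,\ldots,c_4)=(2,3,5,7)$. This defines an automorphism of $X$.

The fixed locus of $\phi^n$ in $\PP^{11}$ consists of eight points and the subspace $u=v=0$. That subspace meets $X$ within the finite set $F_1=\cdots=F_4=0$. So $\phi^n$ is non-degenerate.

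Let $P$ be the origin of the chart $x_0=1$, and let $d\mid n$. Put $\varepsilon_i(d)=1$ if $n_i\mid d$ and $\varepsilon_i(d)=0$ otherwise. If all $\varepsilon_i(d)$ vanish, then $a_P(d)=1$. Otherwise the fixed scheme of $\phi^d$ at $P$ is cut out by $F_4$ on the reduced union of the $x_i$-axes with $n_i\mid d$. In both cases
\begin{equation*}
a_P(d)=\sum_{i=1}^3n_i\,\varepsilon_i(d)+\prod_{i=1}^3\bigl(1-\varepsilon_i(d)\bigr).
\end{equation*}
The number $a_P^{\ast}(n)$ is the coefficient of $\varepsilon_1\varepsilon_2\varepsilon_3$ in this expression, which is $-1$.
\end{proof}

\end{document}
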